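\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\qed{{\hfill $\square$} \bigskip}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Real solutions of the three-phase\\ harmonic elimination equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The harmonic elimination equations of Patel and Hoft ask for a $\pm1$-valued function with $N$ jumps per quarter period, a prescribed first Fourier coefficient $M$, and no harmonics of the next $N-1$ orders coprime to~$6$. We prove that they have a solution for every $N$ and every $0<M\le 2/\sqrt3$, and that no larger range works for all~$N$. We show that at least $N-1$ jumps are necessary, that for odd $N$ exactly one solution has all its jumps before $\pi/3$, and that for fixed $M$ the number of solutions is at least $2^{N/4-O(\log N)}$. The proofs use a signed count of solutions, whose invariance follows from an oscillation theorem of Sturm type.
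\end{abstract}

\section{Introduction}

\subsection{Eliminating harmonics}

Let $u\colon (0,\pi/2)\to\{\pm1\}$ be a function with finitely many jumps $\alpha_1<\dots<\alpha_\nu$. We call $u$ a {\em waveform} and the $\alpha_i$ its {\em switching angles}; the values of $u$ at the jumps are ignored. Extend $u$ to the real line by $u(\pi-\theta)=u(\theta)=-u(-\theta)$. Its Fourier series is then $\sum b_k(u)\sin k\theta$, where $k$ runs over the odd positive integers and
$$
b_k(u)=\frac4\pi\int_0^{\pi/2}u(\theta)\sin k\theta\,d\theta
=\frac{4\,u(0+)}{\pi k}\Bigl(1+2\sum_{i=1}^{\nu}(-1)^i\cos k\alpha_i\Bigr).
$$

A waveform describes the output of one leg of a two-level power inverter. A three-phase inverter has three legs shifted by $2\pi/3$, and its load sees only their differences, in which the harmonics of order divisible by~$3$ cancel. Denote by
$$
H_N=\{1,5,7,11,13,\dots\}
$$
the set of the first $N$ positive integers coprime to~$6$. These are exactly the positive integers coprime to $6$ that do not exceed~$3N$. The {\em harmonic elimination equations} with {\em modulation index} $M>0$ are
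$$
b_1(u)=M,\qquad b_k(u)=0\quad\mbox{for } k\in H_N\setminus\{1\}.
$$
We denote this system by $E(N,M)$. For waveforms with $N$ switching angles it consists of $N$ polynomial equations in the $N$ unknowns $\cos\alpha_i$. The difficulty is that the unknowns have to be real, to lie in $(0,1)$, and to come in the right order.

The system was introduced by H.~Patel and R.~Hoft~\cite{PH1,PH2} in 1973--74 and underlies a standard modulation technique, see the survey~\cite{DKA}. It has been solved for many individual values of~$N$. Families of solutions were computed by iterative methods~\cite{PH2,EZL}, and multiple solutions were found by continuation and by minimization~\cite{Kato,ABBC}. For small $N$ all the solutions can be listed by algebraic elimination~\cite{CTMD,WZ}. As far as we know, it has remained open whether a solution exists for every~$N$. The purpose of this paper is to prove that it does.

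The single-phase version, in which all the harmonics $3,5,\dots,2N-1$ are eliminated, is much better understood. It is an instance of the Markov moment problem~\cite{KN}, and D.~Chudnovsky and G.~Chudnovsky~\cite{CC} solved it in terms of orthogonal polynomials. The Markov theory applies because $\sin\theta,\sin3\theta,\dots,\sin(2N-1)\theta$ form a Chebyshev system on $(0,\pi/2)$, which is already false for $\sin\theta,\sin5\theta$. One can still apply it to the function $M(\sin\theta+\frac16\sin3\theta)$, which is bounded by $1$ for $M\le2/\sqrt3$. This yields a solution of $E(N,M)$, but with $\lfloor 3N/2\rfloor$ switching angles instead of~$N$.

Another approach, through optimal control, is due to U.~Biccari, C.~Esteve-Yag\"ue and D.~Oroya-Villalta~\cite{BEO} and to U.~Biccari and E.~Zuazua~\cite{BZ}. It allows arbitrary sets of harmonics, but does not prescribe the number of switching angles. Both papers list the minimal number of angles as an open problem. For the system $E(N,M)$ we determine this number to within one.

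\subsection{The number of switching angles}

\begin{theorem}[the existence theorem]\label{Thm:existence}
Let $N\ge1$ and $0<M\le 2/\sqrt3$. Then $E(N,M)$ is satisfied by a waveform with exactly $N$ switching angles, all of which lie in $(0,\pi/3)$.

The constant $2/\sqrt3$ is optimal: if a waveform with any number of switching angles satisfies $E(N,M)$, then
\begin{equation}\label{Eq:fejer}
M\cos\frac{\pi}{3N+2}\le\frac2{\sqrt3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Thm:minimal}
Let $0<M\le2/\sqrt3$. Every waveform that satisfies $E(N,M)$ has at least $N-1$ switching angles. If it equals $+1$ near $\pi/2$, it has at least~$N$.
\end{theorem}

\begin{example}
The waveform with $u(0+)=1$ and a single switching angle $7\pi/15$ has $b_5=0$ and $b_1=1.007\ldots$ Thus the value $N-1$ in Theorem~\ref{Thm:minimal} does occur, at least for $N=2$.
\end{example}

In the first paper of Patel and Hoft~\cite{PH1} the coefficient $b_1$ is left free, and $N$ angles are used to eliminate $N$ harmonics. This problem is always solvable as well.

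\begin{theorem}\label{Thm:free}
For every $N\ge1$ there is a waveform with exactly $N$ switching angles, all in $(0,\pi/3)$, such that $b_1>2/\sqrt3$ and $b_k=0$ for all $k\in H_{N+1}\setminus\{1\}$.
\end{theorem}

\subsection{The number of solutions}

For odd $N$ the harmonics are eliminated in pairs $6j\pm1$. In this case Theorem~\ref{Thm:existence} singles out a canonical solution.

\begin{theorem}\label{Thm:unique}
Let $N$ be odd and $0<M\le2/\sqrt3$. Then exactly one waveform with $N$ switching angles, all in $(0,\pi/3)$, satisfies $E(N,M)$. The Jacobian of the system does not vanish at this solution, and its angles are real analytic functions of~$M$.
\end{theorem}

When the angles are allowed to exceed $\pi/3$, there are exponentially many solutions.

\begin{theorem}\label{Thm:many}
Let $N\ge1$ and $0<M\le2/\sqrt3$. The number of waveforms with exactly $N$ switching angles that satisfy $E(N,M)$ is at least
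$$
2^{\,\frac N4-\frac{60}M\ln\frac{60N}M}.
$$
For $M=2/3$ it is at least $2^{\lfloor (N+1)/4\rfloor}$.
\end{theorem}

\begin{remark}
We only treat two-level waveforms with the symmetries stated above. We do not know whether Theorem~\ref{Thm:unique} holds for even~$N$, nor whether the exponent $N/4$ in Theorem~\ref{Thm:many} is also an upper bound. No attempt was made to optimize the constant~$60$.
\end{remark}

\paragraph{Plan of the paper.} In Section~\ref{Sec:fold} we fold a waveform onto $(0,\pi/6)$ and extract two functions whose signs can be read off from the waveform. Section~\ref{Sec:osc} contains the oscillation theorem for these two functions and the proof of Theorem~\ref{Thm:minimal}. In Section~\ref{Sec:existence} we use the oscillation theorem to show that a signed count of solutions is invariant and odd, which gives Theorems~\ref{Thm:existence} and~\ref{Thm:free}. Theorems~\ref{Thm:unique} and~\ref{Thm:many} are proved in Section~\ref{Sec:count}.

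\section{Folded waveforms}\label{Sec:fold}

\begin{notation}
Throughout the paper we put
$$
n=\lceil N/2\rceil,\qquad m=\lfloor N/2\rfloor,\qquad \lambda=\frac{\sqrt3}2M,\qquad I=(0,\pi/6).
$$
Thus $m+n=N$, the condition $M\le2/\sqrt3$ reads $\lambda\le1$, and
$$
H_N=\{\,|6j+1| : -m\le j\le n-1\,\}.
$$
For $\theta\in I$ we write $x=\cos6\theta$. As $\theta$ increases, $x$ decreases from $1$ to~$-1$.
\end{notation}

The coefficients $b_k(u)$ and the system $E(N,M)$ make sense for every step function $u\colon(0,\pi/2)\to[-1,1]$. Such a function is determined by the three functions
$$
u_0(\theta)=u(\theta),\qquad u_1(\theta)=u(\pi/3-\theta),\qquad u_2(\theta)=u(\pi/3+\theta)
$$
on~$I$.

\begin{definition}
The {\em folding} of $u$ is the pair $(\xi,\eta)$ of functions on $I$ given by
\begin{align}
\xi&=\sqrt3\,\Bigl(\frac{u_1+u_2}2-\lambda\cos\theta\Bigr),\label{Eq:xi}\\
\eta&=(u_0-u_1)\cos(\pi/3-\theta)+(u_0+u_2)\cos(\pi/3+\theta).\label{Eq:eta}
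\end{align}
For any pair $(\xi,\eta)$ of bounded measurable real functions on $I$ and any $j\in\Z$, we put
$$
L_j(\xi,\eta)=\int_I\Bigl[\Bigl(\frac{\xi}{\cos\theta}+\eta\tan\theta\Bigr)\cos6j\theta+\eta\sin6j\theta\Bigr]\,d\theta,
$$
and we denote by $L(\xi,\eta)\in\R^N$ the vector with coordinates $L_{-m},\dots,L_{n-1}$.
\end{definition}

\begin{proposition}\label{Prop:fold}
A step function $u$ satisfies $E(N,M)$ if and only if its folding satisfies $L(\xi,\eta)=0$.
\end{proposition}

\paragraph{Proof.} Introduce the complex function
$$
V=\frac{\sqrt3}2(u_1+u_2)+i\Bigl(u_0-\frac{u_1-u_2}2\Bigr).
$$
Up to a constant factor, this is what engineers call the space vector of~$u$. For $k=6j+1$ we have $\sin k(\pi/3\pm\theta)=\frac{\sqrt3}2\cos k\theta\pm\frac12\sin k\theta$. Hence
\begin{equation}\label{Eq:V}
\int_0^{\pi/2}u\sin k\theta\,d\theta=\re\int_IVe^{-ik\theta}\,d\theta .
\end{equation}
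Put $W=Ve^{-i\theta}-\sqrt3\lambda$. Using $\cos(\pi/3-\theta)+\cos(\pi/3+\theta)=\cos\theta$, one checks that $\xi=\re(We^{i\theta})$ and $\eta=\im W$. Therefore
\begin{equation}\label{Eq:ReW}
\re W=\frac{\xi}{\cos\theta}+\eta\tan\theta,
\end{equation}
and $L_j=\re\int_IWe^{-6ij\theta}d\theta$. By~\eqref{Eq:V}, we get $L_0=\frac\pi4(b_1-M)$ and $L_j=\frac\pi4\sgn(j)\,b_{|6j+1|}$ for $j\ne0$. \qed

\begin{definition}
A {\em sign function} is a function $s\colon(0,\pi/3)\to\{\pm1\}$ with finitely many jumps. A pair $(\xi,\eta)$ is {\em subordinate} to $s$ if, almost everywhere on~$I$,
$$
s(\theta)\,\eta(\theta)\ge0\qquad\mbox{and}\qquad s(\pi/3-\theta)\,\xi(\theta)\ge0 .
$$
\end{definition}

\begin{definition}
A step function $u\colon(0,\pi/2)\to[-1,1]$ is {\em admissible} if there is a sign function $s$, called the {\em profile} of $u$, such that on $I$
\begin{itemize}
\item $u_0=s$;
\item $u_1+u_2=2$ wherever $s(\pi/3-\theta)=1$;
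\item $u_1+u_2\le0$ wherever $s(\pi/3-\theta)=-1$.
\end{itemize}
\end{definition}

\begin{example}\label{Ex:profile}
Every waveform is admissible. Its profile is equal to $u(\theta)$ on $(0,\pi/6)$ and to $\min\{u(\theta),u(2\pi/3-\theta)\}$ on $(\pi/6,\pi/3)$.
\end{example}

\begin{lemma}\label{Lem:signs}
Let $u$ be an admissible function with profile $s$ and folding $(\xi,\eta)$.
\begin{itemize}
\item[\rm(a)] We have $s\eta\ge0$ and $|\eta|\le2\cos\theta$ on~$I$.
\item[\rm(b)] If $b_1(u)\ne0$, then $\eta$ is nonzero on a set of positive measure.
\item[\rm(c)] If $0<\lambda\le1$, then $(\xi,\eta)$ is subordinate to~$s$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} The two cosines in~\eqref{Eq:eta} are positive on $I$ and add up to $\cos\theta$. Since $u_0=s=\pm1$, both $s(u_0-u_1)$ and $s(u_0+u_2)$ lie in $[0,2]$. This proves~(a). It also shows that $\eta=0$ only where $u_1=u_0=-u_2$, and there $V=0$. So (b) follows from~\eqref{Eq:V}. Finally, (c) follows from (a) and~\eqref{Eq:xi}, because $0<\lambda\cos\theta<1$ on~$I$. \qed

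\section{The oscillation theorem}\label{Sec:osc}

In this section $(\xi,\eta)$ is any pair of bounded measurable real functions on~$I$. It does not have to be a folding.

\begin{theorem}[the oscillation theorem]\label{Thm:osc}
Suppose that $L(\xi,\eta)=0$ and that $\eta$ is nonzero on a set of positive measure. If $(\xi,\eta)$ is subordinate to a sign function $s$, then $s$ has at least $N$ jumps.
\end{theorem}

The equations $L_j=0$ couple $\xi$ and $\eta$ through the term $\eta\tan\theta$. We replace this term by a measure on the half-line $x<-1$, whose sign changes are controlled by those of~$\eta$. Counting zeros through a Cauchy transform in this way is a technique from the theory of Nikishin systems, see~\cite{NS}. We need two lemmas.

\begin{lemma}\label{Lem:tan}
Let $\sigma$ be the measure on $(-\infty,-1)$ obtained from
$$
\frac{6\sqrt3}{\pi}\,\frac{dy}{1+2\cosh2y},\qquad y>0,
$$
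by the substitution $w=-\cosh6y$. Then $\sigma$ is a probability measure with positive density, and for $\theta\in I$ we have
$$
\tan\theta=\sin6\theta\int\frac{d\sigma(w)}{x-w}.
$$
\end{lemma}

\paragraph{Proof.} The total mass is $1$ because $\int_0^\infty dy/(1+2\cosh2y)=\pi/(6\sqrt3)$.

Consider the function $\tan z/(\cos6z-x)$ in the strip $|\re z|\le\pi/6$. It decays exponentially as $|\im z|\to\infty$. Its only poles are $z=\pm\theta$, each with residue $-\tan\theta/(6\sin6\theta)$. On the boundary lines $z=\pm\pi/6+iy$ we have $\cos6z=-\cosh6y$, and
$$
\tan(\pi/6+iy)-\tan(-\pi/6+iy)=\frac{2\sqrt3}{1+2\cosh2y}.
$$
The residue theorem now gives
$$
-i\int_{-\infty}^{\infty}\frac{2\sqrt3}{1+2\cosh2y}\,\frac{dy}{x+\cosh6y}=-\frac{2\pi i}3\,\frac{\tan\theta}{\sin6\theta},
$$
which is the required formula. \qed

\begin{notation}
For a continuous function $f$ on $[-1,1]$ and for $w<-1$, put
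$$
\langle f\rangle=\int_If(x)\,\eta(\theta)\sin6\theta\,d\theta,\qquad D(w)=\Bigl\langle\frac1{x-w}\Bigr\rangle .
$$
\end{notation}

\begin{lemma}\label{Lem:orth}
Suppose that $L(\xi,\eta)=0$, and let $P$ be a polynomial. Then
\begin{align}
\langle P\rangle&=0&&\mbox{if }\deg P\le n-2,\label{Eq:orth1}\\
\int_I\Bigl(\frac{\xi}{\cos\theta}+\eta\tan\theta\Bigr)P(x)\,d\theta&=0&&\mbox{if }\deg P\le n-1,\label{Eq:orth2}\\
\int_I\frac{\xi}{\cos\theta}\,P(x)\,d\theta+\int P(w)D(w)\,d\sigma(w)&=0&&\mbox{if }\deg P\le m.\label{Eq:orth3}
\end{align}
\end{lemma}

\paragraph{Proof.} We have $\cos6j\theta=T_j(x)$ and $\sin6j\theta=U_{j-1}(x)\sin6\theta$, where $T_j$ and $U_j$ are the Chebyshev polynomials. Since $m\ge n-1$, both $L_j$ and $L_{-j}$ vanish for $0\le j\le n-1$. Their differences give~\eqref{Eq:orth1} and their sums give~\eqref{Eq:orth2}.

By Lemma~\ref{Lem:tan} and Fubini's theorem, every polynomial $P$ satisfies
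\begin{equation}\label{Eq:fubini}
\int_I\eta\tan\theta\;P(x)\,d\theta=\int\Bigl(P(w)D(w)+\Bigl\langle\frac{P(x)-P(w)}{x-w}\Bigr\rangle\Bigr)d\sigma(w).
\end{equation}
If $\deg P\le n-1$, the divided difference has degree at most $n-2$ in $x$ and contributes nothing, by~\eqref{Eq:orth1}. For these $P$, equation~\eqref{Eq:orth3} is therefore the same as~\eqref{Eq:orth2}.

It remains to treat $P=T_n$ when $m=n$. As polynomials in $x$, the divided difference of $T_n$ and the polynomial $U_{n-1}$ have the same leading term $2^{n-1}x^{n-1}$. By~\eqref{Eq:orth1}, and since $\sigma$ has mass~$1$, the right-hand side of~\eqref{Eq:fubini} equals $\int T_nD\,d\sigma+\langle U_{n-1}\rangle$. Hence the left-hand side of~\eqref{Eq:orth3} equals $L_{-n}$, which is zero. \qed

\paragraph{Proof of Theorem~\ref{Thm:osc}.} Let $s$ have $p$ jumps in $(0,\pi/6)$, $q$ jumps in $(\pi/6,\pi/3)$, and $c\in\{0,1\}$ jumps at $\pi/6$. Changing the signs of $\xi$, $\eta$ and $s$ if necessary, we assume that $s=1$ immediately to the left of~$\pi/6$.

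{\bf The zeros of $D$.} Let $x_1,\dots,x_p$ be the values of $x$ at the jumps of $s$ in $I$, and put $\omega(x)=\prod(x_i-x)$. Then $\omega>0$ on $(-\infty,-1]$, and $\omega(x)\eta(\theta)\ge0$ on~$I$. Consequently
\begin{equation}\label{Eq:positive}
\langle\omega f\rangle>0\quad\mbox{whenever $f>0$ on $[-1,1]$.}
\end{equation}
Let $w_1,\dots,w_\ell$ be distinct zeros of $D$ in $(-\infty,-1)$, where $\ell\ge0$, and put $R(x)=\prod(x-w_i)$. Decomposing into partial fractions and using~\eqref{Eq:orth1}, we obtain
\begin{equation}\label{Eq:AR}
\langle A/R\rangle=0\quad\mbox{for every polynomial $A$ with }\deg A\le n-2+\ell .
\end{equation}
On the other hand, $\langle\omega/R\rangle>0$ by~\eqref{Eq:positive}. Thus
\begin{equation}\label{Eq:p}
p\ge n-1+\ell .
\end{equation}
In particular, $D$ has finitely many zeros. From now on $w_1,\dots,w_\ell$ are all of them.

{\bf The sign of $D$ near $-1$.} Suppose that~\eqref{Eq:p} is an equality. Take $w<-1$ larger than all the~$w_i$. The function
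$$
\frac1{x-w}\Bigl(\frac{\omega(x)}{R(x)}-\frac{\omega(w)}{R(w)}\Bigr)
$$
has the form $A/R$ with $\deg A\le p-1=n-2+\ell$. By~\eqref{Eq:AR} and~\eqref{Eq:positive},
$$
\frac{\omega(w)}{R(w)}\,D(w)=\Bigl\langle\frac{\omega(x)}{R(x)(x-w)}\Bigr\rangle>0 .
$$
Since $\omega(w)$ and $R(w)$ are positive, in this case $D$ is positive immediately to the left of~$-1$.

{\bf The count.} Let $P$ be a real polynomial whose zeros are all simple and are the following:
\begin{itemize}
\item the points $w_i$ at which $D$ changes sign;
\item the $q$ points $\cos6\theta$, where $\theta\in I$ and $s$ jumps at $\pi/3-\theta$;
\item the point $-1$, provided that the sign of $D$ immediately to the left of $-1$ differs from the value of $s$ immediately to the right of~$\pi/6$.
\end{itemize}
Replacing $P$ by $-P$ if necessary, we have $PD\ge0$ on $(-\infty,-1)$ and $P(x)\xi(\theta)\ge0$ on~$I$. The left-hand side of~\eqref{Eq:orth3} is then strictly positive. Hence $\deg P\ge m+1$.

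If~\eqref{Eq:p} is strict, then $\deg P\le\ell+q+1\le p+q-n+1$. If it is an equality, the point $-1$ is a zero of $P$ only when $c=1$, so $\deg P\le\ell+q+c=p+q+c-n+1$. In both cases $p+q+c\ge m+n=N$. \qed

\paragraph{Proof of Theorem~\ref{Thm:minimal}.} By Proposition~\ref{Prop:fold}, Lemma~\ref{Lem:signs} and Theorem~\ref{Thm:osc}, the profile $s$ of the waveform $u$ has at least $N$ jumps. We compare them with the switching angles using Example~\ref{Ex:profile}. A jump of $s$ in $(0,\pi/6)$ is a switching angle. If $s$ jumps at $\theta\in(\pi/6,\pi/3)$, then $\theta$ or $2\pi/3-\theta$ is a switching angle. Distinct jumps give distinct angles, and only a jump at $\pi/6$ is left unaccounted for. If $u=1$ near $\pi/2$, then $s=u$ near $\pi/6$, so such a jump is a switching angle too. \qed

\section{Proof of the existence theorem}\label{Sec:existence}

Consider the simplex
$$
\Delta=\{\,t\in\R^N : 0\le t_1\le\dots\le t_N\le\pi/3\,\}.
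$$
To a point $t\in\Delta$ we assign the sign function $s_t(\theta)=(-1)^{\#\{i\,:\,t_i>\theta\}}$. It has $N$ jumps if $t$ is an interior point of $\Delta$, and fewer if $t\in\partial\Delta$. Let $u^t$ be the waveform equal to $s_t$ on $(0,\pi/3)$ and to $1$ on $(\pi/3,\pi/2)$. Its profile is~$s_t$. Applying $L$ to the folding of $u^t$, we obtain a continuous map
$$
F_M\colon\Delta\to\R^N .
$$
Its zeros are the points $t$ for which $u^t$ satisfies $E(N,M)$.

For a continuous map $F$ from a polytope $\Pi\subset\R^N$ to $\R^N$ with no zeros on $\partial\Pi$, we write $\deg(F,\Pi)$ for the Brouwer degree at~$0$. When the zeros are nondegenerate, this is their number counted with the signs of the Jacobian. We use the homotopy invariance of the degree, the excision property, and Borsuk's theorem: if $\Pi$ is convex, $\Pi=-\Pi$, and $F(-z)=-F(z)\ne0$ on $\partial\Pi$, then $\deg(F,\Pi)$ is odd. See, for instance,~\cite{Deimling}.

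\begin{proposition}\label{Prop:degree}
For $0<M\le2/\sqrt3$ the map $F_M$ has no zeros on $\partial\Delta$. The signed count $\deg(F_M,\Delta)$ is odd and does not depend on~$M$.
\end{proposition}

\paragraph{Proof.} For a sign function $s$, let $G(s)\in\R^N$ be the value of $L$ on the pair $\xi(\theta)=s(\pi/3-\theta)$, $\eta(\theta)=s(\theta)$. Consider the homotopy
$$
t\mapsto(1-a)F_M(t)+a\,G(s_t),\qquad 0\le a\le1 .
$$
Since $L$ is linear, Lemma~\ref{Lem:signs} shows that this vector is the value of $L$ on a pair subordinate to~$s_t$. Suppose that the vector vanishes. Then the component $\eta$ of the pair is nonzero on a set of positive measure: for $a>0$ we have $|\eta|\ge a$, and for $a=0$ we use Lemma~\ref{Lem:signs}(b). By Theorem~\ref{Thm:osc}, the function $s_t$ has $N$ jumps, so $t\notin\partial\Delta$. It follows that $\deg(F_M,\Delta)$ equals the degree of the map $t\mapsto G(s_t)$, which does not involve~$M$.

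To see that this degree is odd, we parametrize sign functions as in the proof of the Hobby--Rice theorem~\cite{HR} given by A.~Pinkus~\cite{Pinkus}. Let $\Pi=\{z\in\R^N:\sum|z_i|\le\pi/3\}$. For $z\in\Pi$ put $t_0=0$ and $t_i=|z_1|+\dots+|z_i|$. Let $s^z$ be equal to $\sgn z_i$ on $(t_{i-1},t_i)$ and to $1$ on $(t_N,\pi/3)$. The map $z\mapsto G(s^z)$ is continuous on $\Pi$ and odd on~$\partial\Pi$. By Theorem~\ref{Thm:osc}, it can only vanish where $s^z$ has $N$ jumps, that is, in the interior of the simplex
$$
\Pi'=\{\,z\in\Pi : (-1)^{N+1-i}z_i\ge0\mbox{ for all } i\,\}.
$$
By Borsuk's theorem and excision, its degree on $\Pi'$ is odd. Finally, $z\mapsto t$ is a linear isomorphism from $\Pi'$ to $\Delta$, and $s^z=s_t$ for $z\in\Pi'$. \qed

\paragraph{Proof of Theorem~\ref{Thm:existence}.} By Proposition~\ref{Prop:degree}, the map $F_M$ vanishes at an interior point $t$ of~$\Delta$. The waveform $u^t$ satisfies $E(N,M)$, and its switching angles are $t_1,\dots,t_N$.

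Now let $u$ be any waveform that satisfies $E(N,M)$. The function
$$
f(\theta)=\frac{u(\pi/3+\theta)+u(\pi/3-\theta)}2
$$
is at most $1$, and its Fourier series is $\sum b_k\sin(k\pi/3)\cos k\theta$. The only term of order at most $3N$ in this series is $\lambda\cos\theta$. By a theorem of L.~Fej\'er~\cite{Fejer}, for every $d\ge1$ there is a nonnegative cosine polynomial of degree $d$ of the form $1+2\cos\frac{\pi}{d+2}\cos\theta+\cdots$. Take $d=3N$, multiply this polynomial by $1-f$, and average over a period. We get $1-\lambda\cos\frac\pi{3N+2}\ge0$, which is~\eqref{Eq:fejer}. \qed

\paragraph{Proof of Theorem~\ref{Thm:free}.} We apply the above construction with $N+1$ in place of~$N$. Every waveform has $b_1\le4/\pi<4/3$, so $F_{4/3}$ has no zeros, while $F_{2/\sqrt3}$ has odd degree. Hence $F_M(t)=0$ for some $M\in(2/\sqrt3,4/3)$ and some $t\in\partial\Delta$. The function $s_t$ has at most $N$ jumps.

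Since $1<\lambda<2/\sqrt3$, there is a point $\theta_*\in I$ with $\lambda\cos\theta_*=1$. Let $(\xi,\eta)$ be the folding of~$u^t$. The function $\xi$ is negative on $(0,\theta_*)$ and has the sign of $s_t(\pi/3-\theta)$ on $(\theta_*,\pi/6)$. Thus $(\xi,\eta)$ is subordinate to the sign function equal to $s_t$ on $(0,\pi/3-\theta_*)$ and to $-1$ on $(\pi/3-\theta_*,\pi/3)$. By Lemma~\ref{Lem:signs}(b) and Theorem~\ref{Thm:osc}, this sign function has at least $N+1$ jumps. This is only possible if $s_t$ has exactly $N$ jumps, all in $(0,\pi/3-\theta_*)$, and equals $1$ after the last one. So $u^t$ is the required waveform. \qed

\section{Counting the solutions}\label{Sec:count}

In this section we prove Theorems~\ref{Thm:unique} and~\ref{Thm:many}. The first of them rests on the fact that for odd $N$ the Chebyshev property holds on $(0,\pi/3)$.

\begin{lemma}\label{Lem:cheb}
Let $N$ be odd and $0<\theta_1<\dots<\theta_N<\pi/3$. Then the matrix $(\sin k\theta_i)$, where $k\in H_N$ and $1\le i\le N$, is invertible.
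\end{lemma}

\paragraph{Proof.} Suppose that a nonzero real combination $g(z)=\sum_{k\in H_N}c_k\sin kz$ vanishes at $\theta_1,\dots,\theta_N$. Put $S(y)=\sum c_k\sinh ky$. Since $\cos(k\pi/3)=1/2$ for every $k\in H_N$, we have
$$
g(iy)=iS(y),\qquad \im g(\pi/3+iy)=S(y)/2 .
$$
Let $Z$ be the finite set of positive zeros of $S$, and let $Z'\subset Z$ consist of the zeros at which $S$ changes sign. Consider the odd function
$$
f(z)=\frac{g(z)\,\cos(3z/2)\,\prod_{a\in Z'}(\cos3z+\cosh3a)}{\prod_{i=1}^N(\cos3z-\cos3\theta_i)\,\prod_{a\in Z}(\cos3z-\cosh3a)} .
$$
In the strip $|\re z|\le\pi/3$ the zeros of the denominator are the points $\pm\theta_i$ and $\pm ia$, $a\in Z$. They are simple, and $g$ vanishes at all of them, so $f$ is holomorphic in the strip. Since $N$ is odd, the largest element of $H_N$ is $3N-2$, and therefore $f(z)=O(e^{-|\im z|/2})$.

By Cauchy's theorem, the integrals of $f(\pi/3+iy)$ and $f(-\pi/3+iy)$ over $y\in\R$ are equal. They are also opposite, because $f$ is odd. Hence they vanish. On the line $z=\pi/3+iy$ we have $\cos3z=-\cosh3y$ and $\cos(3z/2)=-i\sinh(3y/2)$. So the denominator of $f$ is real and of constant sign there, and the real part of the numerator is
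$$
\frac12\,S(y)\sinh(3y/2)\prod_{a\in Z'}(\cosh3a-\cosh3y).
$$
This function does not change sign and is not identically zero, a contradiction. \qed

\paragraph{Proof of Theorem~\ref{Thm:unique}.} A waveform equal to $-1$ on $(\pi/3,\pi/2)$ has $b_1\le0$. So every solution in question has the form $u^t$, with $t$ in the interior of~$\Delta$. Suppose that $u^t$ and $u^{t'}$ are two different solutions, with $t_1\le t_1'$. We use the classical argument for Chebyshev systems. The difference $f=u^t-u^{t'}$ vanishes outside $(t_1,\pi/3)$ and does not change sign on any of the $N$ intervals $(t_1,t_2),\dots,(t_N,\pi/3)$. Discard the intervals on which $f$ vanishes and subdivide the others. We obtain exactly $N$ disjoint intervals $A_1,\dots,A_N$, numbered from left to right, such that $f$ vanishes outside their union, while on each of them it does not change sign and has nonzero integral. By Lemma~\ref{Lem:cheb},
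$$
\det\Bigl(\int_{A_i}f\sin k\theta\,d\theta\Bigr)=\int_{A_1\times\dots\times A_N}\det(\sin k\theta_i)\prod_{i=1}^Nf(\theta_i)\,d\theta_i\ne0 .
$$
But for each $k\in H_N$ the sum over $i$ of the entries of the first matrix is $\frac\pi4\bigl(b_k(u^t)-b_k(u^{t'})\bigr)=0$. This contradiction proves uniqueness.

We have $\partial b_k(u^t)/\partial t_i=(-1)^{N+1-i}\frac8\pi\sin kt_i$, so the Jacobian is nonzero by Lemma~\ref{Lem:cheb}. Analyticity follows from the implicit function theorem and uniqueness. \qed

To construct more solutions, we move some of the intervals on which $u^t=-1$ from $(\pi/6,\pi/3)$ to $(\pi/3,\pi/2)$. This does not change the profile. The freedom that we use here is familiar in engineering as the choice of the clamped leg in discontinuous modulation, see~\cite{HKL}. First we check that there are many intervals to move.

\begin{lemma}\label{Lem:q}
Let $0<\lambda\le1$, and let $u$ be an admissible function that satisfies $E(N,M)$. Denote by $q$ the number of jumps of its profile in $(\pi/6,\pi/3)$. Then
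$$
q\ge n-1-K,\qquad\mbox{where}\quad K=\Bigl\lfloor\frac{92}{\lambda}\ln\frac{44N}{\lambda}\Bigr\rfloor+1 .
$$
If $M=2/3$, then $q\ge n$.
\end{lemma}

\paragraph{Proof.} Let $s$ be the profile of $u$ and $(\xi,\eta)$ its folding.

{\bf The case $M=2/3$.} In the notation of the proof of Proposition~\ref{Prop:fold} we have $\re W=\re V\cos\theta+\im V\sin\theta-1$. Where $s(\pi/3-\theta)=1$, we have $V=\sqrt3\pm i$, so $\re W\ge2\cos(\theta+\pi/6)-1>0$. Elsewhere $\re V\le0$ and $|\im V|\le2$, so $\re W\le2\sin\theta-1<0$. Thus $\re W$ has the sign of a polynomial of degree $q$ in~$x$. By~\eqref{Eq:ReW} and~\eqref{Eq:orth2}, this forces $q\ge n$.

For general $M$ we approximate $\tau=\tan\theta/\sin6\theta$ by a rational function of~$x$.

{\bf The approximation.} Put $h=(1-x)/2=\sin^23\theta$, and for $0<\beta\le1$ put
$$
\kappa_\beta=\frac1{1-h+\beta h}\le\min\Bigl\{\frac1\beta,\frac1{1-h}\Bigr\}.
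$$
If $v=\tanh3y$, then $x+\cosh6y=2\cosh^23y\,(1-h+v^2h)$. So Lemma~\ref{Lem:tan} can be rewritten as
$$
\tau=\int_0^1\kappa_{v^2}\,\rho(v)\,dv,\qquad 0<\rho(v)=\frac{\sqrt3}{\pi(1+2\cosh2y)}\le\frac1{\sqrt3\,\pi}.
$$
Let $\delta=\lambda/22$ and $\beta_*=(1+\delta)^{-K}$. Since $\ln(1+\delta)\ge\lambda/23$, the choice of $K$ gives
\begin{equation}\label{Eq:beta}
\beta_*^{1/4}<\frac{\lambda}{44N}.
\end{equation}
For $0<\beta\le1$, let $\beta'$ be the smallest of the numbers $(1+\delta)^{-i}$, $0\le i\le K$, that is at least~$\beta$. Define $\widetilde\tau$ by replacing each $\kappa_\beta$ with $\kappa_{\beta'}$ in the integral for~$\tau$. Then $\widetilde\tau=A/R$, where $A$ and $R$ are polynomials in $x$ of degree at most $K$, and $R>0$ on $[-1,1]$. We have
$$
0\le\kappa_\beta-\kappa_{\beta'}=h(\beta'-\beta)\kappa_\beta\kappa_{\beta'}\le h\,\frac{\beta'-\beta}{\beta'}\,\kappa_\beta .
$$
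The last fraction is at most $\delta$ for $\beta\ge\beta_*$, and it is always at most~$1$. Hence
\begin{equation}\label{Eq:approx}
0\le\tau-\widetilde\tau\le h(\delta\tau+\tau_*),\qquad\mbox{where}\quad\tau_*=\int_0^{\sqrt{\beta_*}}\kappa_{v^2}\,\rho(v)\,dv .
\end{equation}
Using $dh=3\sin6\theta\,d\theta$ and $\kappa_{v^2}\le v^{-1/2}(1-h)^{-3/4}$, we also get
\begin{equation}\label{Eq:tail}
\int_I\tau_*\sin6\theta\,d\theta\le\frac{8}{3\sqrt3\,\pi}\,\beta_*^{1/4}\le\frac12\,\beta_*^{1/4}.
\end{equation}

{\bf The estimate.} Suppose that $q+K\le n-2$. Multiplying $R$ by a suitable polynomial of degree $q$, we obtain a nonzero polynomial $P$ with $P(x)\xi(\theta)\ge0$ on~$I$. Both $P$ and $P\widetilde\tau$ are polynomials of degree at most $n-2$. By~\eqref{Eq:orth1} and~\eqref{Eq:orth2},
\begin{equation}\label{Eq:balance}
\int_I\frac{|P\xi|}{\cos\theta}\,d\theta=-\int_IP\,\eta\,(\tau-\widetilde\tau)\sin6\theta\,d\theta .
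\end{equation}
Put $B=\int_I|P|h\,d\theta>0$. Since $1-\cos\theta=2\sin^2(\theta/2)\ge h/18$, admissibility gives
$$
|\xi|\ge\sqrt3\,\min\{1-\cos\theta,\ \lambda\cos\theta\}\ge\lambda h/11 .
$$
So the left-hand side of~\eqref{Eq:balance} is at least $\lambda B/11$.

On the right-hand side we use $|\eta|\le2\cos\theta$, which gives $|\eta|\,\tau\sin6\theta\le2\sin\theta\le1$. By~\eqref{Eq:approx} and~\eqref{Eq:tail}, the right-hand side is at most $\delta B+\beta_*^{1/4}\sup_I|Ph|$. The function $Ph$ is a cosine polynomial in $6\theta$ of degree at most $n-1$. Each of its $2n-1\le N$ complex Fourier coefficients has modulus at most $6B/\pi$, so $\sup_I|Ph|\le2NB$. By~\eqref{Eq:beta}, the right-hand side of~\eqref{Eq:balance} is strictly less than $\lambda B/22+\lambda B/22$, a contradiction. \qed

\begin{definition}
The {\em notches} of a point $t\in\Delta$ are the intervals
$$
J_i=(t_{N-2i+1},\,t_{N-2i+2}),\qquad 1\le i\le m .
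$$
For $1\le r\le m$, let $\Delta_r$ be the part of $\Delta$ where $t_{N-2r+1}\ge\pi/6$. For $t\in\Delta_r$ and $\gamma\in[0,1]^r$, put
$$
u^{t,\gamma}=u^t+2\sum_{i=1}^r\gamma_i\bigl(\mathbf 1_{J_i}-\mathbf 1_{2\pi/3-J_i}\bigr),
$$
and denote by $F_{M,\gamma}(t)$ the value of $L$ on the folding of~$u^{t,\gamma}$.
\end{definition}

The function $u^{t,\gamma}$ equals $2\gamma_i-1$ on $J_i\subset(\pi/6,\pi/3)$ and $1-2\gamma_i$ on the reflected interval $2\pi/3-J_i$. Thus it takes values in $[-1,1]$, and neither $u_0$ nor $u_1+u_2$ depends on~$\gamma$. It follows that $u^{t,\gamma}$ is admissible with profile~$s_t$.

\begin{proposition}\label{Prop:notches}
Let $0<M\le2/\sqrt3$ and $1\le r\le m$. Suppose that the profile of every admissible solution of $E(N,M)$ has at least $2r$ jumps in $(\pi/6,\pi/3)$. Then, for every $\gamma\in[0,1]^r$, the map $F_{M,\gamma}$ has no zeros on $\partial\Delta_r$, and
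$$
\deg(F_{M,\gamma},\Delta_r)=\deg(F_M,\Delta).
$$
\end{proposition}

\paragraph{Proof.} Let $F_{M,\gamma}(t)=0$. By Lemma~\ref{Lem:signs} and Theorem~\ref{Thm:osc}, the profile $s_t$ has $N$ jumps, so $t\notin\partial\Delta$. By assumption, $t_{N-2r+1}>\pi/6$. Hence $t\notin\partial\Delta_r$. Since $F_{M,\gamma}(t)$ is continuous in $(t,\gamma)$, the degree does not depend on~$\gamma$.

For $\gamma=0$ the map is the restriction of $F_M$ to~$\Delta_r$. By the same argument, all the zeros of $F_M$ in $\Delta$ lie in the interior of $\Delta_r$, and we conclude by excision. \qed

\paragraph{Proof of Theorem~\ref{Thm:many}.} Put $r=\lfloor(n-1-K)/2\rfloor$, with $K$ as in Lemma~\ref{Lem:q}. Then
$$
r\ge\frac N4-\frac32-\frac{46}\lambda\ln\frac{44N}{\lambda}\ge\frac N4-\frac{60}M\ln\frac{60N}M .
$$
For the statement about $M=2/3$, put instead $r=\lfloor n/2\rfloor=\lfloor(N+1)/4\rfloor$. In both cases $r\le m$, and it suffices to find $2^r$ solutions. If $r\le0$, we use Theorem~\ref{Thm:existence}.

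If $r\ge1$, Lemma~\ref{Lem:q} allows us to apply Proposition~\ref{Prop:notches}. Together with Proposition~\ref{Prop:degree}, it shows that for each $\gamma\in\{0,1\}^r$ the map $F_{M,\gamma}$ has odd degree, and hence a zero $t$ in the interior of~$\Delta_r$. The function $u^{t,\gamma}$ is a waveform that satisfies $E(N,M)$. It has exactly $N$ switching angles: they are the points $t_1,\dots,t_N$, with the endpoints of each notch $J_i$ such that $\gamma_i=1$ reflected about~$\pi/3$. This waveform determines its profile, hence $t$, and its values on the notches then determine~$\gamma$. So the $2^r$ solutions obtained in this way are distinct. \qed

\end{document}
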